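# A transfer principle for hypergeometric identities over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many classical hypergeometric formulas have analogues over finite fields, and these have mostly been obtained one at a time by imitating a classical proof. We show that the formula itself is enough. We treat transformation and product formulas, and identities between terminating binomial sums with any number of summation indices. The character sums obtained from the two sides by the usual dictionary have at least $r$ Frobenius eigenvalues in common, where $r$ is the order of the minimal differential equation or recurrence. In particular they are equal when both have rank $r$. No twist occurs and no irreducibility is assumed. As applications, we prove the six conjectures in the memoir of Fuselier, Long, Ramakrishna, Swisher and Tu, and we translate strange evaluation formulas to finite fields.

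## 1. Introduction

### 1.1. Overview

Since the work of Greene [Gr] and Katz [K2], a large number of classical hypergeometric formulas have been given analogues over finite fields; see for instance [EG, FLRST, Mc, O]. The analogues are predicted by a dictionary that replaces powers by multiplicative characters and beta integrals by Jacobi sums.

Fuselier, Long, Ramakrishna, Swisher and Tu [FLRST] made this translation systematic for formulas satisfying their condition $(\ast)$. That condition asks for a proof built from the binomial theorem and the reflection and multiplication formulas for the gamma function. Proofs by differentiation, Lagrange inversion, recurrences or automorphic forms do not translate. Yet they found that formulas proved in these ways seem to have analogues too. They established one, for an evaluation of Gessel and Stanton, by a separate argument, and they recorded six further analogues as conjectures. This raises the question of whether a classical formula implies its analogue regardless of how it was proved.

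The closest earlier result is due to Hoffman and Tu [HT]. For transformation formulas with irreducible monodromy, they obtain the finite field identity up to an unspecified Galois twist. Pacetti [P] determines such twists for transformations of ${}_2F_1$ by specializing at a singular point. Doran et al. [DKSSVW] find common factors in the zeta functions of certain Calabi–Yau pencils that share a hypergeometric Picard–Fuchs equation. We know of no earlier general result for summation formulas.

Our method starts from the observation that a hypergeometric series is the period of a cycle fixed by the Galois group. If two such periods are equal, then the pair of cycles generates a Galois-stable local system, and Goursat's lemma produces a common subquotient. For a binomial sum we construct such a cycle for the generating function and then take a Mellin transform. We borrow tangential base points from Deligne [D3], the encoding of binomial sums by residues from Egorychev's method (see [BLS]), and the use of Mellin transforms from [K2, GL, LS].

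### 1.2. Organization and the main results

Section 2 fixes the dictionary. A rational parameter $a$ becomes a character $A$ of $\mathbb F_q^\times$, and a primitive series ${}_{s+1}F_s$ becomes the function ${}_{s+1}\mathbb F_s$ of [FLRST]. The resulting character sums are computed by Frobenius acting on cohomology. By the *eigenvalues* of a sum we mean the Frobenius eigenvalues on the middle cohomology group, counted with multiplicity (Definitions 4.2 and 5.1). For example, ${}_{s+1}\mathbb F_s(x)$ has $s+1$ eigenvalues when $x\ne0,1$, and is their sum.

Section 3 contains the comparison theorem on which everything rests. In Section 4 we apply it to power series in $x=(x_1,\dots,x_g)$ of the form
$$f(x)=\prod_j h_j(x)^{c_j}\prod_i F_i(R_i(x)).\tag{1.1}$$
Here $c_j\in\mathbb Q$ and $F_i$ is a primitive ${}_{s_i+1}F_{s_i}$ with rational parameters. The $h_j$ and $R_i\neq0$ are rational functions with algebraic coefficients, regular at the origin, with $h_j(0)=1$ and $R_i(0)=0$.

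The *rank* of (1.1) is $\prod(s_i+1)$. Its *order* $\operatorname{ord}f$ is the dimension over $\mathbb C(x)$ of the span of $f$ and all its partial derivatives. Its analogue is
$$\mathbf f(x)=\prod_j C_j(h_j(x))\prod_i\mathbb F_i(R_i(x)).$$
Write each $h_j$ and $R_i$ as a quotient of polynomials. A point $x\in\mathbb F_q^g$ is *admissible* if none of these polynomials vanishes at $x$ and no $R_i(x)$ equals $1$.

**Theorem 1.1.** *Suppose that two expressions $f_1,f_2$ of the form (1.1) are equal, and let $r$ be their order. At every point $x$ admissible for both, $\mathbf f_1(x)$ and $\mathbf f_2(x)$ have at least $r$ eigenvalues in common. If both expressions have rank $r$, then*
$$\mathbf f_1(x)=\mathbf f_2(x).$$

No further characteristics are excluded. If the formula has free parameters, the theorem applies to all characters for which the series are primitive.

Section 5 treats summation formulas. A *binomial term* $T(n,k_1,\dots,k_m)$ is a product of powers, binomial coefficients and beta quotients, with arguments linear in $n$ and the $k_i$. When the binomial coefficients force the sum to terminate, we call $u(n)=\sum_kT(n,k)$ a *terminating binomial sum*; see §2.3. Replacing the factors by Jacobi sums gives its analogue
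$$\mathbb U(\chi)=\frac1{(1-q)^m}\sum_{\rho_1,\dots,\rho_m}\mathbb T(\chi,\rho_1,\dots,\rho_m).\tag{1.2}$$

**Theorem 1.2.** *Let $u_1,u_2$ be terminating binomial sums with $u_1(n)=u_2(n)$ for all large $n$. Let $r$ be the least order of a linear recurrence with polynomial coefficients that this sequence satisfies for large $n$. There are positive integers $\Delta$ and $M$ such that $\mathbb U_1(\chi)$ and $\mathbb U_2(\chi)$ have at least $r$ eigenvalues in common whenever $q$ is prime to $\Delta$ and $\chi^M\ne\varepsilon$. The integer $\Delta$ does not depend on the rational parameters of the sums.*

For an evaluation in closed form the exceptions can be made explicit. Call $J(A,B)$ *nondegenerate* if $A,B,AB\neq\varepsilon$.

**Corollary 1.3.** *Let $a_i,b_i\in\mathbb Q$ and $e_i,e_i'\in\mathbb Z$, and let $z$ be algebraic. For $i\ge2$ assume that $a_i,\,b_i-a_i\notin\mathbb Z$ and that $b_i+e_i'n\notin\mathbb Z_{\le0}$ for all $n\ge0$. Suppose that for large $n$*
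$${}_{s+1}F_s\left[\begin{matrix}a_0+e_0n&-n&a_2+e_2n&\cdots&a_s+e_sn\\&b_1+e_1'n&b_2+e_2'n&\cdots&b_s+e_s'n\end{matrix};z\right]=\frac{G_1(n)}{G_2(n)}\ne0,$$
*where the series is summed over $0\le k\le n$ and $G_1,G_2$ are binomial terms in $n$ alone. Then $\mathbb G_1(\chi)/\mathbb G_2(\chi)$ is an eigenvalue of*
$${}_{s+1}\mathbb F_s\left[\begin{matrix}A_0\chi^{e_0}&\overline\chi&A_2\chi^{e_2}&\cdots&A_s\chi^{e_s}\\&B_1\chi^{e_1'}&B_2\chi^{e_2'}&\cdots&B_s\chi^{e_s'}\end{matrix};z\right],$$
*provided that this function is primitive with nontrivial lower characters, the Jacobi sums in $\mathbb G_1(\chi)$ and $\mathbb G_2(\chi)$ are nondegenerate, and $z\ne0,1$ in $\mathbb F_q$. The same holds if the terms of the series are multiplied by a polynomial in $n$ and $k$.*

When $s=1$, the other eigenvalue is given by a determinant (Lemma 5.5), so the character sum is evaluated completely. Section 6 gives examples and proves the following.

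**Theorem 1.4.** *Conjectures 9.24, 9.25, 11.1, 11.3, 11.5 and 11.7 of* [FLRST] *are true.*

Section 7 discusses what these results leave open.

## 2. Preliminaries on the Two Settings

In this section we define the finite field analogues and list the facts about sheaves that we need.

### 2.1. The dictionary

Let $\mathcal O$ be a ring of $S$-integers in a number field $K_0$ that contains the algebraic coefficients of the formula under study. Let $N$ be any common denominator of its rational parameters. We consider a field $\mathbb F_q$ with $q\equiv1\pmod N$, a ring homomorphism $\mathcal O\to\mathbb F_q$, and a character $\eta$ of $\mathbb F_q^\times$ of order $N$. All these choices are arbitrary.

The parameter $a$ corresponds to $A=\eta^{Na}$. Since $N=q-1$ is allowed, every tuple of characters comes from rational parameters. We write $\varepsilon$ and $\phi$ for the trivial and quadratic characters. All characters, including $\varepsilon$, vanish at $0$. As in [FLRST],
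$$J(A,B)=\sum_yA(y)B(1-y),\qquad \binom AB=-B(-1)J(A,\overline B)=-\sum_yA(1+y)\overline B(y).$$

### 2.2. Hypergeometric functions

The series ${}_{s+1}F_s(a_0,\dots,a_s;b_1,\dots,b_s;x)$, with $b_j\notin\mathbb Z_{\le0}$, is *primitive* if $a_i,\,a_i-b_j\notin\mathbb Z$ for all $i,j$. Its monodromy is then irreducible [BH]. Its analogue is
$$\mathbb F(x)=\frac1{\prod_{i=1}^sJ(A_i,\overline A_iB_i)}\sum_{y\in\mathbb F_q^s}\overline A_0(1-xy_1\cdots y_s)\prod_{i=1}^sA_i(y_i)\,\overline A_iB_i(1-y_i).$$

### 2.3. Binomial sums

Write $\kappa=(n,k_1,\dots,k_m)\in\mathbb Z^{m+1}$, where $m\ge0$. A *binomial term* is an expression
$$T(\kappa)=P(\kappa)\,z^\kappa\prod_{j\in I}\binom{a_j+\lambda_j(\kappa)}{b_j+\mu_j(\kappa)}\prod_{j\in I'}\frac{(a_j)_{\lambda_j(\kappa)}(b_j)_{\mu_j(\kappa)}}{(a_j+b_j)_{\lambda_j(\kappa)+\mu_j(\kappa)}}.$$
Here $P$ is a polynomial over $K_0$, $z=(z_0,\dots,z_m)\in(\mathcal O^\times)^{m+1}$, and the $\lambda_j,\mu_j$ are linear forms with integer coefficients. The parameters satisfy the following conditions.

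- For $j\in I$ we have $a_j\in\mathbb Q$ and $b_j\in\mathbb Z$. A binomial coefficient with negative lower entry is $0$.
- For $j\in I'$ we have $a_j,b_j\in\mathbb Q\setminus\mathbb Z$ and $a_j+b_j\notin\mathbb Z_{\le0}$. We use $(a)_l=\Gamma(a+l)/\Gamma(a)$ for all $l\in\mathbb Z$.

The term is *terminating* if every nonzero real vector $\kappa$ with $\mu_j(\kappa)\ge0$ for all $j\in I$ has $n>0$. Then $u(n)=\sum_{k\in\mathbb Z^m}T(n,k)$ is a finite sum, and it vanishes for $n\ll0$. For instance, the Apéry numbers take this form when written as $\sum_k\binom nk\binom n{n-k}\binom{n+k}k^2$.

For characters $\rho=(\rho_0,\dots,\rho_m)$ and a form $\lambda=\sum l_i\kappa_i$, put $\rho^\lambda=\prod\rho_i^{l_i}$. The analogue of $T$ is
$$\mathbb T(\rho)=\prod_{i=0}^m\rho_i(z_i)\prod_{j\in I}\binom{A_j\rho^{\lambda_j}}{\rho^{\mu_j}}\prod_{j\in I'}\frac{J(A_j\rho^{\lambda_j},B_j\rho^{\mu_j})}{J(A_j,B_j)}.$$
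The polynomial $P$ disappears. The analogue of $u$ is (1.2).

### 2.4. Sheaves

Put $K=K_0(\zeta_N)$ and $G_K=\operatorname{Gal}(\overline K/K)$. Choose a prime $\ell\nmid q$ and identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$. Let $\mathcal O'$ be the integral closure of $\mathcal O[1/N\ell]$ in $K$. The map $\mathcal O\to\mathbb F_q$ extends to $\mathcal O'$. A sheaf means a constructible $\overline{\mathbb Q}_\ell$-sheaf, and Frobenius means geometric Frobenius.

Fix an embedding $K\subset\mathbb C$. For a product $\Phi=\prod h_j^{c_j}$ of powers of units, with $Nc_j\in\mathbb Z$, let $L(\Phi)$ be the Kummer sheaf whose analytification consists of the constant multiples of the branches of $\Phi$. Its trace function over $\mathbb F_q$ is $\prod\eta'^{Nc_j}(h_j)$ for a character $\eta'$ of order $N$. As the embedding varies, $\eta'$ runs through all such characters, and we choose it so that $\eta'=\eta$. This is harmless, because our identities and their orders are preserved by conjugating the coefficients.

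Besides the trace formula and the theory of weights [D2], we use three standard facts.

- **(S1)** Analytification commutes with direct images and with $R\pi_!$. The lisse subsheaves of a lisse sheaf on a smooth variety over $\overline K$ correspond to the local subsystems of its analytification.
- **(S2)** If $\mathcal U$ is a normal integral scheme, flat and of finite type over $\mathcal O'$, then $\pi_1(\mathcal U_K)\to\pi_1(\mathcal U)$ is surjective. So subquotients and isomorphisms of lisse sheaves extend from $\mathcal U_K$ to $\mathcal U$.
- **(S3)** Let $\pi:Y\to B$ be the complement of a relative normal crossings divisor in a smooth proper $B$-scheme, with $B$ smooth over $\mathcal O'$. Then $R^i\pi_!$ preserves lisse sheaves [K1, 4.7.1]. Tameness is automatic, since $B$ has generic characteristic $0$.

## 3. Periods and Galois Representations

In this section we show that an equality between two periods forces an isomorphism between subquotients of Galois representations.

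### 3.1. Period maps

**Definition 3.1.** Let $\mathcal F$ be a sheaf on a smooth geometrically connected $K$-variety $X$. A *period map* is a morphism of sheaves of $\mathbb C$-vector spaces
$$\operatorname{per}:\mathcal F^{\rm an}\to\mathcal O_{X^{\rm an}}$$
whose values have moderate growth at the boundary of a dense open set $U$ on which $\mathcal F$ is lisse. These values are the *periods* of $\mathcal F$.

By [D1, Ch. II], the restriction of $\operatorname{per}$ to $U$ is an algebraic section of the regular connection $E=\mathcal Hom(\mathcal F^{\rm an},\mathcal O_{U^{\rm an}})$. Suppose that $U$ is open in an affine space and $f=\operatorname{per}(v)$. Every partial derivative of $f$ is the value at $v$ of a rational section of $E$. Hence
$$\operatorname{ord}f\le\operatorname{rank}\mathcal F.\tag{3.1}$$

**Example 3.2.** Let $\pi:Y\to X$ be smooth of relative dimension $d$, and let $\omega$ be an algebraic relative $d$-form. By Poincaré duality, the stalk $H^d_c(Y_x,L(\Phi))$ of $R^d\pi_!L(\Phi)$ is the homology group of compact $d$-cycles $\gamma$ carrying branches of $\Phi$. Such a cycle deforms to nearby fibres, and $\gamma\mapsto\int_\gamma\Phi\omega$ is a period map. Moderate growth follows from the regularity of the Gauss–Manin connection [D1, II.7.9].

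Twisting $\mathcal F$ by a character of $G_K$ does not change $\mathcal F^{\rm an}$, so it preserves period maps.

### 3.2. The comparison theorem

**Definition 3.3.** A *base point* $o$ of $U$ consists of a smooth $K$-variety $X'$, a point $o\in X'(K)$, a dense open immersion $j:U'\to X'$, and an étale map $\varphi:U'\to U$. For a lisse sheaf $\mathcal F$ on $U$, let $\mathcal F_o$ be the geometric stalk of $j_*\varphi^*\mathcal F$ at $o$.

The space $\mathcal F_o$ is a representation of $G_K$ and is left exact in $\mathcal F$. By (S1), it is the space of flat sections of $\varphi^*\mathcal F$ on the part of $U'$ inside a small ball about $o$. Each of its vectors therefore has a period.

**Theorem 3.4.** *For $i=1,2$, let $\mathcal F_i$ be a lisse sheaf on $U$ with a period map, and let $v_i\in(\mathcal F_i)_o$ be fixed by $G_K$. Suppose that $\operatorname{per}_1(v_1)=\operatorname{per}_2(v_2)$. Then there are lisse subsheaves $\mathcal N_i\subset\mathcal V_i\subset\mathcal F_i$ over $K$, with $v_i\in(\mathcal V_i)_o$ and $\operatorname{per}_i(\mathcal N_i)=0$, and an isomorphism over $K$*
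$$\mathcal Q:=\mathcal V_1/\mathcal N_1\cong\mathcal V_2/\mathcal N_2$$
*compatible with the period maps.*

*Proof.* Put $\mathcal F=\mathcal F_1\oplus\mathcal F_2$ and $v=(v_1,v_2)$. Consider the lisse subsheaves $\mathcal V\subset\mathcal F$ over $U_{\overline K}$ with $v\in\mathcal V_o$. By left exactness they are closed under intersection, so there is a smallest one, which we call $\mathcal V$. The group $G_K$ fixes $v$ and therefore permutes these subsheaves. So it preserves $\mathcal V$, which means that $\mathcal V$ is defined over $K$.

By the identity theorem, the kernel of $\operatorname{per}_1-\operatorname{per}_2$ is a local subsystem of $\mathcal F^{\rm an}$. By (S1) it is a lisse subsheaf over $\overline K$. It contains $v$, so it contains $\mathcal V$.

Let $\mathcal V_i$ be the projection of $\mathcal V$ to $\mathcal F_i$, and put $\mathcal N_i=\mathcal V\cap\mathcal F_i$. Both quotients $\mathcal V_i/\mathcal N_i$ are isomorphic to $\mathcal V/(\mathcal N_1\oplus\mathcal N_2)$. Every local section $(w_1,w_2)$ of $\mathcal V$ satisfies $\operatorname{per}_1(w_1)=\operatorname{per}_2(w_2)$, which gives the remaining assertions. ∎

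## 4. Translation of Transformation Formulas

In this section we attach a Galois-fixed vector to each primitive series and prove Theorem 1.1.

### 4.1. The sheaf of a hypergeometric series

**Proposition 4.1.** *Let $F$ be a primitive ${}_{s+1}F_s$. There is a sheaf $\mathcal H$ on $\mathbb A^1_{\mathcal O'}$ with trace function $\mathbb F$ that is lisse of rank $s+1$ where $x\ne0,1$. Its stalk at $0$ is the trivial character of $G_K$. It has a period map, injective where $x\ne0,1$, that sends a generator of this stalk to $F$.*

*Proof.* Let $\pi:Y\to\mathbb A^1$ have fibres $Y_x=\{y_i\ne0,1,\ xy_1\cdots y_s\ne1\}$, and put
$$\Phi=(1-xy_1\cdots y_s)^{-a_0}\prod_{i=1}^s y_i^{a_i}(1-y_i)^{b_i-a_i},\qquad\omega=\bigwedge_i\frac{dy_i}{y_i(1-y_i)}.$$
The complex $R\pi_!L(\Phi)$ is obtained from the one for $s-1$ by pulling back along $(x,y_s)\mapsto xy_s$, tensoring with a Kummer sheaf, and pushing forward along $y_s$. Over $x\neq0,1$ the four sections $y_s=0,1,1/x,\infty$ are disjoint, and over $x=1$ they become three disjoint sections. By (S3) and induction, the cohomology sheaves are lisse on $\{x\ne0,1\}$ and on $\{x=1\}$.

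Over a finite field, this description exhibits the complex on $\mathbb G_m$ as a twist of a convolution of $s+1$ hypergeometric sheaves of type $(1,1)$. Primitivity says that their upper and lower characters are disjoint. By [K2, Theorem 8.4.2], the complex is concentrated in degree $s$, and for $x\neq0,1$ the group $H^s_c(Y_x,L(\Phi))$ has dimension $s+1$ and is pure of weight $s$.

The fibre $Y_0$ is a product of thrice-punctured lines. Its cohomology is the line $\Lambda=H_c^s(Y_0,L(\Phi))$, on which Frobenius acts by $\prod_i(-J(A_i,\overline A_iB_i))$. Hence
$$\mathcal H=R^s\pi_!L(\Phi)\otimes\Lambda^{-1}$$
has trace function $\mathbb F$ and trivial stalk at $0$.

Use the period map of Example 3.2. Integrating the binomial expansion of $\Phi$ over the product of Pochhammer loops gives a nonzero multiple of $F$, and we rescale. The continuations of $F$ span a space of dimension $s+1$, so the period map is injective where $x\neq0,1$. ∎

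**Definition 4.2.** The *eigenvalues* of $\mathbb F(x)$ are those of Frobenius on $\mathcal H_x$. The eigenvalues of $\mathbf f(x)$ are those on the stalk at $x$ of
$$\mathcal F=L\Big(\prod_j h_j^{c_j}\Big)\otimes\bigotimes_iR_i^*\mathcal H_i.\tag{4.1}$$

### 4.2. Proof of Theorem 1.1

Let $\mathcal U\subset\mathbb A^g_{\mathcal O'}$ be the open set of points admissible for both expressions. The sheaves $\mathcal F_1,\mathcal F_2$ given by (4.1) are lisse on $\mathcal U$. They carry period maps obtained by multiplying those of the factors.

Over $K$, formula (4.1) also defines a sheaf near the origin. Its stalk there is the trivial character, because $h_j(0)=1$ and $R_i(0)=0$. A generator gives a $G_K$-fixed vector at the base point $0\in\mathbb A^g$, with period $f_1$ or $f_2$ respectively.

Theorem 3.4 now gives a common subquotient $\mathcal Q$ on $\mathcal U_K$ having $f_1$ as a period. By (3.1) its rank is at least $r$. By (S2) it is a common subquotient on all of $\mathcal U$. Taking the stalk at $x\in\mathcal U(\mathbb F_q)$ proves the theorem. ∎

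## 5. Translation of Summation Formulas

In this section we realize the generating function of a terminating binomial sum as the period of a Galois-fixed vector. We then recover $\mathbb U(\chi)$ by a Mellin transform.

### 5.1. The variety of a binomial sum

Keep the notation of §2.3, with $T$ terminating. Put
$$Y=\prod_{j\in I}\{y_j\ne0,-1\}\times Y',\qquad Y'=\prod_{j\in I'}\{y_j\ne0,1\}.$$
Define $R=(R_0,\dots,R_m):Y\to\mathbb G_m^{m+1}$ by
$$R^\kappa=z^\kappa\prod_{I}(1+y_j)^{\lambda_j(\kappa)}y_j^{-\mu_j(\kappa)}\prod_{I'}y_j^{\lambda_j(\kappa)}(1-y_j)^{\mu_j(\kappa)},$$
and put
$$\Phi=\prod_I(1+y_j)^{a_j}\prod_{I'}y_j^{a_j}(1-y_j)^{b_j},\qquad\omega=\bigwedge_I\frac{dy_j}{y_j^{b_j+1}}\wedge\bigwedge_{I'}\frac{dy_j}{y_j(1-y_j)}.$$
Let $\Gamma'\subset Y'$ be the product of Pochhammer loops. Let $\Gamma$ be the product of $\Gamma'$ with small circles about $y_j=0$ for $j\in I$. The residue theorem and the beta integral give
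$$P(\kappa)\int_\Gamma R^\kappa\Phi\omega=c\,T(\kappa),\tag{5.1}$$
with $c\ne0$ independent of $\kappa$.

Let $\Phi'$ be the part of $\Phi$ indexed by $I'$, and put $\Lambda=H_c^{|I'|}(Y'_{\overline K},L(\Phi'))$. This is a line spanned by $\Gamma'$, on which Frobenius acts by $\prod_{I'}(-J(A_j,B_j))$. Finally, put
$$Z=\{R_1=\dots=R_m=1\}\subset Y,\qquad d=\dim Y-m-1.$$

Let $\chi$ correspond to $\nu\in\frac1N\mathbb Z$, enlarging $N$ if necessary. Expanding the Jacobi sums in (1.2) and using the orthogonality of characters, we get
$$\mathbb U(\chi)=\sum_i(-1)^{i-d-1}\operatorname{Tr}\big(\mathrm{Frob}\mid H_c^i(Z_{\overline{\mathbb F}_q},L(\Phi R_0^\nu))\otimes\Lambda^{-1}\big).\tag{5.2}$$

**Definition 5.1.** The *eigenvalues* of $\mathbb U(\chi)$ are those of Frobenius on the term $i=d+1$ of (5.2).

When the other groups vanish, $\mathbb U(\chi)$ is the sum of its eigenvalues. The corresponding representation of $G_K$ is
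$$H(\nu)=H_c^{d+1}(Z_{\overline K},L(\Phi R_0^\nu))\otimes\Lambda^{-1}.$$
We call $\nu$ *pure* for $u$ if $H(\nu)\otimes\Lambda$ is pure of weight $d+1$ at almost all primes.

### 5.2. The generating function as a period

Consider the map $t=1/R_0:Z\to\mathbb G_m$ and the sheaf $\mathcal G=R^dt_!L(\Phi)\otimes\Lambda^{-1}$.

**Proposition 5.2.** *The sheaf $\mathcal G$ has a period map on all of $\mathbb G_m$. For every sufficiently divisible $w$, there is a $G_K$-fixed vector at the base point $\tau=0$ of the covering $t=\tau^w$ whose period is $\sum_nu(n)t^n$.*

*Proof.* **Step 1: the period map.** On $X=\mathbb G_m^{m+1}$ put $\mathcal G^\sharp=R^d(1/R)_!L(\Phi)\otimes\Lambda^{-1}$. Its restriction to the line $x=(t,1,\dots,1)$ is $\mathcal G$. The fibre of $1/R$ over $x$ is the intersection of the closed sets $D_i=\{x_iR_i=1\}\subset Y$. It may be singular, so we pass to the complement. The iterated coboundary
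$$H_c^d\Big(\bigcap D_i,L(\Phi)\Big)\to H_c^{\dim Y}\Big(Y\setminus\bigcup D_i,L(\Phi)\Big)$$
comes from a map of sheaves on $X$. The complements form a smooth family. Integrating $\Phi\omega/\prod_i(1-x_iR_i)$ as in Example 3.2 therefore gives a period map $\operatorname{per}^\sharp$ on $\mathcal G^\sharp$.

If a class is represented by a compact cycle $\gamma$ along which $R$ is a submersion, then its coboundary is the Leray tube over $\gamma$. The residue formula gives
$$\operatorname{per}^\sharp(\gamma)=\pm(2\pi i)^{m+1}\int_\gamma\frac{\Phi\omega}{d\log R_0\wedge\dots\wedge d\log R_m}.\tag{5.3}$$

Define $\operatorname{per}$ on $\mathcal G$ by applying $P(x_0\partial_{x_0},\dots,x_m\partial_{x_m})$ to $\operatorname{per}^\sharp$ and restricting to the line. This amounts to integrating another algebraic form on the same complements, so it is a period map.

**Step 2: the fixed vector.** The terminating condition says that the form $n$ lies in the interior of the cone generated by the $\mu_j$, $j\in I$. So these forms span the dual of $\mathbb Q^{m+1}$, and for sufficiently divisible $w$ there are positive integers $w_j$ with
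$$\sum_{j\in I}w_j\mu_j(\kappa)=wn.$$

Substitute $y_j=\tau^{w_j}\xi_j$ for $j\in I$. Then $R^\kappa=\tau^{-wn}\widetilde R^\kappa$, where the $\widetilde R_i$ are units on
$$\widetilde Y=\{(\tau,\xi,y')\in\mathbb A^1\times\mathbb G_m^I\times Y':\ 1+\tau^{w_j}\xi_j\ne0\text{ for all }j\in I\}.$$
Let $\varpi=(\tau,1/\widetilde R):\widetilde Y\to\mathbb A^1\times X$ and $\widetilde{\mathcal G}=R^d\varpi_!L(\Phi)\otimes\Lambda^{-1}$. Where $\tau\ne0$, this sheaf is the pullback of $\mathcal G^\sharp$ under
$$(\tau,\tilde x)\mapsto x=(\tau^w\tilde x_0,\tilde x_1,\dots,\tilde x_m).$$

At $\tau=0$ we have $\Phi=\Phi'$ and $\widetilde R=R'(y')/\mu(\xi)$. Here $R'$ is a map $Y'\to X$, and $\mu:\mathbb G_m^I\to X$ is the homomorphism defined by the forms $\mu_j$. Since these forms span, $\mu$ is surjective, and $\varpi$ is smooth along $\tau=0$.

Let $D=\ker\mu$, a group of dimension $d_1=d-|I'|$. The map
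$$p=(1/\widetilde R,y'):\widetilde Y_{\tau=0}\to X\times Y'$$
is a $D$-torsor. The identity component $D^0$ is a split torus. Its lowest compactly supported cohomology group is the line $H_c^{d_1}(D^0)$, on which both $G_K$ and translations act trivially. Translating a generator to every component of a fibre of $p$ gives a morphism $\overline{\mathbb Q}_\ell[-d_1]\to Rp_!\overline{\mathbb Q}_\ell$ defined over $K$.

Tensor this morphism with $L(\Phi')$, push forward along $Y'$, and twist by $\Lambda^{-1}$. We obtain a section $v$ of $\widetilde{\mathcal G}$ over $\{0\}\times X$, defined over $K$. Its germ at $\tilde x=(1,\dots,1)$, restricted to the $\tau$-line, is a $G_K$-fixed vector of $\mathcal G$ at the stated base point.

**Step 3: its period.** Choose a linear section $\sigma$ of the map $\mathbb R^I\to\mathbb R^{m+1}$ that $\mu$ induces on logarithms of absolute values. Up to a fixed nonzero scalar, $v$ is represented at $(0,\tilde x)$ by the cycle
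$$\gamma(\tilde x)=\{(\xi,y'):\ y'\in\Gamma',\ \ \mu(\xi)=\tilde xR'(y'),\ \ \log|\xi|=\sigma(\log|\tilde xR'(y')|)\}.$$
Indeed, its fibres over $\Gamma'$ are translates of the maximal compact subgroup of $D$.

As $\tilde x$ runs over the unit torus $\mathbb S\subset X$, these cycles sweep out
$$\{(\xi,y'):\ y'\in\Gamma',\ \log|\xi|=\sigma(\log|R'(y')|)\}$$
exactly once. This is homologous to $\{|\xi_j|=1\}\times\Gamma'$. The swept set is compact, and $\varpi$ is a submersion along it. For small $\tau\neq0$, the cycles $\gamma(\tilde x)$ therefore deform to cycles over $(\tau,\tilde x)$ that represent $v$. The deformed cycles sweep out a cycle homologous to $\Gamma$ in $Y$.

Thus $\operatorname{per}^\sharp(v)$ is holomorphic and single-valued near the torus $|x_0|=|\tau|^w$, $|x_1|=\dots=|x_m|=1$. On the fibre over $x$ we have $x^{-\kappa}=R^\kappa$. By (5.3) and Fubini's theorem, the coefficient of $x^\kappa$ in its Laurent expansion is a fixed nonzero multiple of $\int_\Gamma R^\kappa\Phi\omega$.

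Now apply $P(x\partial_x)$ term by term and put $x=(t,1,\dots,1)$. By (5.1) the result is a nonzero multiple of $\sum_n u(n)t^n$. Rescaling $v$ completes the proof. ∎

### 5.3. Recurrences and Euler characteristics

The next lemma is a form of one inequality in the index formula of Loeser and Sabbah [LS]. We give a direct proof. Write $\theta=t\,d/dt$.

**Lemma 5.3.** *Let $\mathcal Q$ be a local system with a period map on $\mathbb C^\times\setminus\Sigma$, where $\Sigma$ is finite. For $x\in\Sigma$, let $W_x$ be a space of sections of $\mathcal Q$ on a punctured disc about $x$ whose periods extend holomorphically across $x$. Put*
$$\delta=\sum_{x\in\Sigma}(\operatorname{rank}\mathcal Q-\dim W_x).$$
*Then all periods of $\mathcal Q$ are annihilated by a nonzero operator $\sum_{i=0}^\delta t^ip_i(\theta)$, where the $p_i$ are polynomials.*

*Proof.* Regard $\operatorname{per}$ as a section of the regular connection $E$ of §3.1. Extend $E$ to a vector bundle $E_0$ on $\mathbb P^1$ on which the connection has logarithmic poles along $\Sigma\cup\{0,\infty\}$. After twisting by a multiple of this divisor, we may assume that $\operatorname{per}$ is a global section of $E_0$.

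At $x\in\Sigma$, restriction to $W_x$ maps the meromorphic germs of $E_0$ onto the space of linear maps from $W_x$ to meromorphic germs of functions. Its kernel $E'_x$ has rank $\operatorname{rank}\mathcal Q-\dim W_x$. After a further twist, the image of the stalk $E_{0,x}$ contains all maps with holomorphic values.

The section $\theta^j\operatorname{per}$ lies in $E_0$ away from $\Sigma$. At $x\in\Sigma$ it has a pole of order at most $j$, and its restriction to $W_x$ has holomorphic values. Its germ therefore lies in
$$E_{0,x}+(t-x)^{-j}(E_{0,x}\cap E_x').$$
Hence the $(\delta+1)(h+1)$ sections $t^i\theta^j\operatorname{per}$, for $0\le i\le\delta$ and $0\le j\le h$, lie in a bundle that contains $E_0(\delta\cdot\infty)$ with colength $\delta h$. They span a space of dimension at most $\delta h+O(1)$. For large $h$ they are linearly dependent. ∎

### 5.4. Proof of Theorem 1.2

We first prove the statement for Galois representations.

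**Theorem 5.4.** *Let $u_1,u_2,r$ be as in Theorem 1.2. The representations $H_1(\nu)$ and $H_2(\nu)$ have a common subquotient of dimension at least $r$ for all but finitely many $\nu\in\mathbb Q/\mathbb Z$. This holds in particular whenever $\nu$ is pure for both sums.*

*Proof.* Multiply both terms by a polynomial in $n$ that vanishes at the finitely many integers where $u_1\ne u_2$. This changes neither $r$ nor the $H_i(\nu)$, and it makes the generating functions equal.

Let $j:U\to\mathbb G_m$ be a dense open set on which $\mathcal G_1$ and $\mathcal G_2$ are lisse. Proposition 5.2, with a common $w$, and Theorem 3.4 give subsheaves $\mathcal N_i\subset\mathcal V_i\subset j^*\mathcal G_i$ and a common quotient $\mathcal Q$. The generating function is a period of $\mathcal Q$.

Let $\mathcal G_i'$ be the image of $\mathcal G_i$ in $j_*j^*\mathcal G_i$, and put $\mathcal V_i'=\mathcal G_i'\cap j_*\mathcal V_i$. Let $\mathcal W\subset j_*\mathcal Q$ be the sum of the images of $\mathcal V'_1$ and $\mathcal V_2'$. The period maps of the $\mathcal G_i$ are defined on all of $\mathbb G_m$, so every germ of $\mathcal W$ has a holomorphic period. Apply Lemma 5.3 with $W_x=\mathcal W_x$. It gives the recurrence
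$$\sum_{i=0}^\delta p_i(n-i)\,u_1(n-i)=0,$$
and so $r\le\delta$.

Write $\mathcal F_\nu=\mathcal F\otimes L(t^{-\nu})$, and take cohomology on $\mathbb G_m$ over $\overline K$. The Euler characteristic of $\mathcal W_\nu$ is $-\delta$, so $\dim H^1_c(\mathcal W_\nu)\ge r$. Consider the $G_K$-equivariant maps
$$H_c^1(\mathcal G_{i,\nu})\longrightarrow H_c^1(\mathcal G'_{i,\nu})\longleftarrow H_c^1(\mathcal V'_{i,\nu})\longrightarrow H_c^1(\mathcal W_\nu).$$

- The first map is bijective, because the kernel of $\mathcal G_i\to\mathcal G_i'$ has finite support.
- The second is injective, because $\mathcal G_i'/\mathcal V_i'$ has no sections with finite support.
- The third is surjective if $H_c^2(U_{\overline K},\mathcal N_{i,\nu})=0$. Indeed, the cokernel of $\mathcal V'_i\to\mathcal W$ has finite support, and its kernel restricts to $\mathcal N_i$ on $U$.

The group $H^2_c$ is a twist of the space of monodromy coinvariants. It vanishes if $\mathcal G_{i,\nu}$ has no nonzero inertia invariants at $t=0$. This condition excludes only finitely many $\nu\in\mathbb Q/\mathbb Z$, determined by the local monodromy of $\mathcal G_i^{\rm an}$.

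Finally, $H^1_c(\mathcal G_{i,\nu})$ is the term $E_2^{1,d}$ of the Leray spectral sequence for $t:Z\to\mathbb G_m$. The base is a curve, so no differential meets this term, and it is a subquotient of $H_i(\nu)$. Thus $H^1_c(\mathcal W_\nu)$ is the required common subquotient.

It remains to show that there are no inertia invariants at $0$ when $\nu$ is pure. Drop the index $i$ and the twist by $\Lambda$. Let $V_0$ and $V_\infty$ be the inertia invariants of $\mathcal G'_\nu$ at $0$ and $\infty$. There is an exact sequence
$$0\to H^0(\mathcal G'_\nu)\to V_0\oplus V_\infty\to H^1_c(\mathcal G'_\nu).$$
By [D2, 3.3.1 and 1.8.9], $V_0$ and $V_\infty$ have weights at most $d$. The last group is pure of weight $d+1$, so the last map is zero. But $H^0(\mathcal G'_\nu)$ injects into each of $V_0$ and $V_\infty$, since $\mathcal G'$ has no sections with finite support. Comparing dimensions gives $V_0=V_\infty=0$. ∎

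*Proof of Theorem 1.2.* Let $M$ be a common denominator of the exceptional values of $\nu$, taken over all embeddings of $K_0$ in $\mathbb C$.

For each of the two sums, stratify $Z_{K_0}$ by smooth varieties and choose a normal crossings compactification of each stratum. These data spread out over $\mathcal O[1/\Delta]$ for some $\Delta$. They involve only the linear forms and $z$, so $\Delta$ is independent of the $a_j$, the $b_j$ and $\nu$.

By (S3) and excision, $H_i(\nu)$ is unramified at the primes of $\mathcal O'$ not dividing $\Delta$, and it specializes to the group in Definition 5.1. The common subquotient of Theorem 5.4 supplies the common eigenvalues. ∎

### 5.5. Evaluation formulas

*Proof of Corollary 1.3.* Put
$$T(n,k)=z^k\binom{-a_0-e_0n}{k}\binom{b_1+(e_1'+1)n-1}{n-k}\prod_{i=2}^s\frac{(a_i)_{e_in+k}\,(b_i-a_i)_{(e_i'-e_i)n}}{(b_i)_{e_i'n+k}}.$$
Let $T_0(n)=T(n,0)$, with the factor $\binom{\,\cdot\,}{0}=1$ omitted. The $k$th term of the series is $T(n,k)/T_0(n)$. The hypothesis therefore reads
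$$\sum_kP(n,k)\,T(n,k)\,G_2(n)=T_0(n)\,G_1(n).$$
This is an identity between terminating binomial sums, with $r=1$.

For $T$, the variety $Z$ is given by $y_0=zy_1\cdots y_s$, where $y_0,y_1$ belong to the two binomial coefficients. Eliminate $y_0$ and replace $y_1$ by $-y_1$. This identifies $Z$ with the fibre $Y_z$ of Proposition 4.1, with the parameters evaluated at $n=\nu$. The two Kummer sheaves differ by the constant factor $\chi(-1)$. Comparing the normalizing lines, we find that the eigenvalues of $\mathbb U(\chi)$ are $\mathbb T_0(\chi)$ times those of $\mathbb F$.

By the Künneth formula, the factor $G_2$ multiplies these eigenvalues by $\mathbb G_2(\chi)$. The right side has the single eigenvalue $\mathbb T_0(\chi)\mathbb G_1(\chi)$.

The hypotheses on $\chi$ make $\nu$ pure for both sides. Both cohomology groups specialize to $\mathbb F_q$, by Proposition 4.1 and (S3). So Theorem 5.4 applies, and we cancel $\mathbb T_0(\chi)\neq0$. ∎

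For $z=1$, the same proof with Theorem 1.2 gives the conclusion outside finitely many characteristics and finitely many orders of $\chi$.

For ${}_2\mathbb F_1$, the second eigenvalue comes from the following standard computation.

**Lemma 5.5.** *If ${}_2\mathbb F_1(A,B;C;z)$ is primitive, $C\ne\varepsilon$ and $z\ne0,1$, then the product of its eigenvalues is*
$$BC(-1)\,\overline C(z)\,\overline{AB}C(1-z)\,\frac{J(\overline A,C)}{J(B,\overline BC)}.$$

*Proof.* Put $(x_1,x_2,x_3)=(0,1,1/z)$ and $(\chi_1,\chi_2,\chi_3)=(B,\overline BC,\overline A)$. The $L$-function of the sum $\sum_y\prod_i\chi_i(y-x_i)$ has degree two. Its leading coefficient is $\sum_h\prod_i\chi_i(h(x_i))$, where $h$ runs over the monic quadratics.

Let $p_i=\prod_{j\ne i}(x_i-x_j)$. By Lagrange interpolation, the values $h(x_i)$ are subject only to the relation $\sum_i h(x_i)/p_i=1$. The coefficient is therefore $J(B,\overline BC)J(C,\overline A)\prod_i\chi_i(p_i)$. Passing to ${}_2\mathbb F_1$ multiplies it by $\overline A(z^2)/J(B,\overline BC)^2$, which gives the formula. ∎

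## 6. Applications

In this section we prove Theorem 1.4 and translate two strange evaluations. We write $F={}_2F_1$ and $\mathbb F={}_2\mathbb F_1$.

### 6.1. The transformations of Tu and Yang

Let $\alpha^2=-3$, $\beta^2=-2$ and $Q=1+(4+2\beta)z-(1+2\beta)z^2$. Tu and Yang [TY] proved the following formulas, which we quote as in [FLRST, §11]:
$$\begin{aligned}&\frac{(1+z)^{1/8}(1-3z)^{1/8}}{(1+\alpha z)^{5/4}}F\Big(\tfrac5{24},\tfrac38;\tfrac34;\frac{12\alpha z(1-z)^2(1-9z^2)}{(1+\alpha z)^6}\Big)\\&\qquad=Q^{-1/2}F\Big(\tfrac18,\tfrac38;\tfrac34;\frac{-4(1+\beta)^4z(1+(4\beta-7)z^2/3)^4}{(1+z)(1-3z)Q^4}\Big),\end{aligned}\tag{6.1}$$
$$\begin{aligned}&(1-z^2)^{1/20}(1+4z-z^2)^{1/4}F\big(\tfrac3{10},\tfrac25;\tfrac9{10};z^2\big)\\&\qquad=F\Big(\tfrac1{20},\tfrac14;\tfrac45;\frac{64z(1-z-z^2)^5}{(1-z^2)(1+4z-z^2)^5}\Big),\end{aligned}\tag{6.2}$$
$$\begin{aligned}&(1+z)^{a+1/6}(1-z/3)^{3a+1/2}F\big(2a+\tfrac13,a+\tfrac13;3a+1;z^2\big)\\&\qquad=F\Big(a+\tfrac16,a+\tfrac12;2a+1;\frac{16z^3}{(1+z)(3-z)^3}\Big),\end{aligned}\tag{6.3}$$
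$$\begin{aligned}&(1-z)^{9a+3/4}F\Big(4a+\tfrac13,2a+\tfrac13;6a+1;\frac{-27z^2(1-z)}{1-9z}\Big)\\&\qquad=(1-9z)^{a+1/12}F\Big(3a+\tfrac14,a+\tfrac14;4a+1;\frac{-64z^3}{(1-z)^3(1-9z)}\Big).\end{aligned}\tag{6.4}$$
Conjectures 11.1, 11.3, 11.5 and 11.7 of [FLRST] assert the literal translations of these four formulas. They assume $A^6\ne\varepsilon$ in (6.3) and $A^{12}\ne\varepsilon$ in (6.4).

**Lemma 6.1.** *Let $F(a,b;c;x)$ be primitive, and suppose that at most one of the exponent differences $1-c$, $c-a-b$, $a-b$ lies in $\frac12+\mathbb Z$. Let $R\neq0$ be a rational function with $R(0)=0$. Then $F\circ R$ has order $2$ if $\deg R\le3$, or if some exponent difference has denominator greater than $5$.*

*Proof.* Otherwise a subgroup of index at most $\deg R$ in the irreducible monodromy group $G$ fixes a line. So $G$ has an orbit on $\mathbb P^1$ of size between $2$ and $\deg R$.

If $G$ preserved a pair of lines, two of the three local monodromies would interchange them and have trace zero. This is excluded by the hypothesis. Hence the orbit has size at least $3$, and the projective image of $G$ is finite but neither cyclic nor dihedral. It is therefore $A_4$, $S_4$ or $A_5$. These groups have no orbit of size $3$ on $\mathbb P^1$ and no element of order greater than $5$. ∎

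*Proof of Conjectures 11.1, 11.3, 11.5 and 11.7.* Choose $a\in(0,1)$ corresponding to $A$. The conditions $6a\notin\mathbb Z$ in (6.3) and $12a\notin\mathbb Z$ in (6.4) make all the series primitive. On the left sides we have the following data, up to signs.

| Formula | Exponent differences | Degree of the argument |
|---|---|---|
| (6.1) | $1/4,\ 1/6,\ 1/6$ | $6$ |
| (6.2) | $1/10,\ 1/5,\ 1/10$ | $2$ |
| (6.3) | $3a,\ 1/3,\ a$ | $2$ |
| (6.4) | $6a,\ 1/3,\ 2a$ | $3$ |

By Lemma 6.1 the order is $2$ in each case. Both sides have rank $2$, so Theorem 1.1 gives the identities at all admissible points.

For (6.1), (6.2) and (6.4), these are the points in the conjectures. Conjecture 11.5 assumes only $z\ne\pm1,\pm3$. Since
$$(1+z)(3-z)^3-16z^3=(1-z)(3+z)^3,$$
every such $z\neq0$ is admissible. At $z=0$ both sides equal $1$. ∎

### 6.2. Two algebraic identities

The next theorem states Conjectures 9.24 and 9.25, and it completes the proof of Theorem 1.4.

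**Theorem 6.2.** *Let $\eta$ have order $12$. If $z\ne0,\pm1$ and $z^2\ne-3$, then*
$$\mathbb F\Big(\overline\eta,\eta^3;\phi;\frac{2z(3+z^2)}{(1+z)^3}\Big)=\sum_{\substack{y\in\mathbb F_q\\y^2=1+z^2/3}}\eta^3\Big(\frac{1+y}{2(1+z)}\Big).$$
*If $8z^3\ne1$ and $R(z)=\big(4z(z^3+1)/(8z^3-1)\big)^3\ne0,1$, then*
$$\mathbb F(\overline\eta,\eta^3;\overline\eta^4;R(z))=2\,\overline\eta^3(1-8z^3).$$

*Proof.* In each case let $\mathcal F_1$ be the sheaf (4.1) of the left side, over $K=\mathbb Q(\zeta_{12})$. The two classical formulas we use are recalled in [FLRST, §9.5].

The first is
$$F\Big(-\tfrac1{12},\tfrac14;\tfrac12;\frac{2z(3+z^2)}{(1+z)^3}\Big)=\Big(\frac{1+\sqrt{1+z^2/3}}{2(1+z)}\Big)^{1/4}.$$
Put $h=(1+y)/(2(1+z))$ on the double cover $y^2=1+z^2/3$, and let $\mathcal F_2$ be the direct image of $L(h^{1/4})$. It has rank $2$, its trace is the stated sum, and summing over the two sheets gives a period map.

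Since $h=1$ at the rational point $(z,y)=(0,1)$, the sheet through this point gives a fixed vector whose period is the right side of the classical formula. The logarithmic derivative of that function is not rational, so its order is $2$. Theorem 3.4 and (3.1) give $\mathcal F_1\cong\mathcal F_2$. The first identity follows by (S2).

The second formula, due to Vidūnas, is
$$F\big(-\tfrac1{12},\tfrac14;\tfrac23;R(z)\big)=(1-8z^3)^{-1/4}.$$
The period map of $\mathcal F_1$ is injective. Theorem 3.4 therefore embeds $\mathcal L=L((1-8z^3)^{-1/4})$ in $\mathcal F_1$, compatibly with periods. The involution $\iota(z)=(z+1)/(2z-1)$ satisfies
$$R\circ\iota=R,\qquad1-8\iota(z)^3=\frac{9(1-8z^3)}{(2z-1)^4}.$$
So $\iota^*\mathcal L$ also embeds in $\mathcal F_1$. The two images are distinct, because the ratio of their periods is a nonzero multiple of $2z-1$. As $9$ is a fourth power in $K$, we have $\iota^*\mathcal L\cong\mathcal L$. Hence $\mathcal F_1\cong\mathcal L\oplus\mathcal L$, and (S2) gives the second identity. ∎

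### 6.3. Strange evaluations

In [FLRST, §9.6] one evaluation from Gessel and Stanton [GS] is translated, and the others are proposed to the reader. Corollary 1.3 applies to such formulas directly.

**Example 6.3.** One of the evaluations in [GS] is
$$F\big(-2n-\tfrac23,-n;\tfrac43;-8\big)=(-27)^n\frac{(5/6)_n}{(3/2)_n}.$$
Let $\psi$ have order $6$, and suppose that $\chi^2\ne\varepsilon,\psi^2$. By Corollary 1.3, one eigenvalue of $\mathbb F(\psi^2\overline\chi^2,\overline\chi;\psi^2;-8)$ is
$$\chi(-27)\,\frac{J(\overline\psi\chi,\overline\psi^2)}{J(\overline\psi,\overline\psi^2)}.$$
By Lemma 5.5, the product of the two eigenvalues is $\chi(-729)J(\overline\psi^2\chi^2,\psi^2)/J(\overline\chi,\psi^2\chi)$.

Write the quotient in terms of Gauss sums. Apply $g(X)g(X\phi)=\overline X(4)g(X^2)g(\phi)$ for $X=\psi^2\chi,\ \chi,\ \psi^2$, and then the reflection formula. The quotient reduces to $\chi(-27)$. Therefore
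$$\mathbb F(\psi^2\overline\chi^2,\overline\chi;\psi^2;-8)=\chi(-27)\left(1+\frac{J(\overline\psi\chi,\overline\psi^2)}{J(\overline\psi,\overline\psi^2)}\right).$$

**Example 6.4.** A formula of Gosper, also in [GS], reads
$$\sum_k\frac{2a+3k}{2a}\cdot\frac{(2a)_k(-n)_k(2b)_k(1-2b)_k}{k!\,(1+2a+2n)_k(a-b+1)_k(a+b+\frac12)_k}\,4^{-k}=\frac{(a+\frac12)_n(a+1)_n}{(a+b+\frac12)_n(a-b+1)_n}.$$
Under the nondegeneracy conditions of Corollary 1.3, it follows that
$${}_4\mathbb F_3\left[\begin{matrix}A^2&\overline\chi&B^2&\overline B^2\\&A^2\chi^2&A\overline B&AB\phi\end{matrix};\frac14\right]\quad\text{has the eigenvalue}\quad\frac{J(A\phi\chi,B)\,J(A\chi,\overline B)}{J(A\phi,B)\,J(A,\overline B)}.$$

## 7. Open Questions and Concluding Remarks

When the rank exceeds the order, the two character sums need not be equal, so Theorems 1.1 and 1.2 have to be stated for eigenvalues. This accounts for the extra terms familiar from the literature. In Clausen's formula, the square of a ${}_2F_1$ has rank $4$ and generically order $3$. The remaining eigenvalue is the additional term found by Evans and Greene [EG]. Similarly, the three summands in [FLRST, Theorem 1.3] are the translations of a single closed form at $a$, $a+\frac13$ and $a+\frac23$.

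Three questions remain open here.

1. Our theorems do not identify the complementary eigenvalues in general. For instance, we have not determined the other three eigenvalues in Example 6.4.
2. The method needs a free argument or a free index. It says nothing about an isolated numerical evaluation, where a transfer principle appears to require a form of the period conjecture.
3. We have treated only regular singularities. Confluent series would call for a version of Theorem 3.4 for exponential periods.
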